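\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Iterated commutators with two symbols]
{On the $L^p$ boundedness of iterated commutators with two different symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
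The iterated commutator $[a,[b,T]]$ of a Calder\'on-Zygmund operator can be bounded
without $a$ and $b$ being in $BMO$, and the known necessary conditions on the pair
$(a,b)$ do not match the known sufficient ones. For $1<p<\infty$ we find a condition on
the mean oscillations of $a$ and $b$ which holds if and only if $[a,[b,T]]$ is bounded
on $L^p(\R^n)$ for all Calder\'on-Zygmund operators $T$. The main step is a converse to
sparse domination, valid for each individual pair of symbols. We deduce a comparison
principle and a separated bump theorem. We also show that on the real line it is not
enough to consider the Hilbert transform.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{A joint oscillation condition}
By a theorem of R. Coifman, R. Rochberg and G. Weiss \cite{CRW}, the commutator
$[b,T]=bT-Tb$ is bounded on $L^p(\R^n)$ for all Calder\'on-Zygmund operators $T$ exactly
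when $b\in BMO$. This paper answers the same question for
$$T_{a,b}f=[a,[b,T]]f=abTf-aT(bf)-bT(af)+T(abf).$$
For a real symbol $a=b$ the answer is again $BMO$ (see \cite{H2}). For different symbols
it is not, because one of them may oscillate strongly where the other is almost constant.

Let $\av{f}_Q$ be the average of $f$ over a cube $Q$, and put
$$a^Q=a-\av{a}_Q,\qquad \Omega_q(a;Q)=\av{|a^Q|^q}_Q^{1/q},\qquad \Omega=\Omega_1.$$
The search for the correct joint condition was begun by T. Hyt\"onen, K. Li and
T. Oikari \cite{HLO}, who considered
\begin{equation}\label{hlo}
\sup_Q\Omega_q(a;Q)\Omega_q(b;Q)+\sup_Q\av{|a^Qb^Q|^q}_Q^{1/q}<\infty.
\end{equation}
They proved that (\ref{hlo}) with $q=2$ is necessary for the $L^2$ boundedness of the
commutators of the Riesz transforms. They also proved that (\ref{hlo}) with some $q>2$,
or with suitable Orlicz bumps in all three averages, is sufficient for every $T$. For
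further upper bounds see \cite{H3,LL}. Very recently it was shown in \cite{Mix} that for
$n\ge2$ boundedness for the Riesz transforms does not imply boundedness for all $T$.
These results leave open which pairs $(a,b)$ work for all $T$.

By a Calder\'on-Zygmund operator we mean an $L^2$ bounded operator whose kernel $K$
satisfies the usual size condition, and the usual smoothness condition in both variables
with a Dini modulus of continuity. Let $\cZ$ be the Banach space of those $T$ whose
kernel is locally Lipschitz off the diagonal and for which
$$\|T\|_{\cZ}=\|T\|_{L^2\to L^2}+
\esssup_{x\ne y}\big(|x-y|^n|K(x,y)|+|x-y|^{n+1}|\nabla K(x,y)|\big)$$
is finite. Everywhere below $1<p<\infty$, and $a,b$ are complex-valued functions with
\begin{equation}\label{standing}
a,\ b,\ ab\in L^{\max(p,p')}_{\rm loc}(\R^n).
\end{equation}
Then $T_{a,b}f$ is defined for bounded $f$ with compact support. Set
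$$\cN_p(a,b)=\sup\big\{\|T_{a,b}\|_{L^p\to L^p}:\|T\|_{\cZ}\le1\big\}.$$

Our condition is built from the numbers
$$A(Q)=\av{|a^Q|^p}_Q\qquad\text{and}\qquad B(Q)=\av{|b^Q|^{p'}}_Q.$$
Denote by $\cD(Q)$ the family of dyadic subcubes of $Q$, including $Q$. Define
$$\rho(Q)=\frac1{|Q|}\int_Q\sup_{R\in\cD(Q)}A(R)B(R)\chi_R(x)\,dx$$
and
$$J_p(a,b)^p=\sup_{Q_0}\frac1{B(Q_0)|Q_0|}\int_{Q_0}
\sup_{Q\in\cD(Q_0)}B(Q)A(Q)^{2-p}\rho(Q)^{p-1}\chi_Q(x)\,dx.$$
Here $Q_0$ runs over all cubes with $B(Q_0)>0$, and terms with $A(Q)=0$ are read as zero.

\begin{theorem}\label{main}
Let $n\ge1$ and $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $T_{a,b}$ is bounded on $L^p$ for every Calder\'on-Zygmund operator $T$;
\item $T_{a,b}$ is bounded on $L^p$ for every $T\in\cZ$;
\item $J_p(a,b)+J_p(b,a)+J_{p'}(a,b)+J_{p'}(b,a)<\infty$.
\end{enumerate}
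Moreover, $\cN_p(a,b)$ is comparable to the sum in {\rm(iii)}, with constants depending
only on $n$ and $p$.
\end{theorem}

For $p=2$, the numbers $A(Q)$ and $B(Q)$ are the variances of $a$ and $b$ on $Q$, and
(iii) consists of the inequality
$$\int_{Q_0}\sup_{Q\in\cD(Q_0)}B(Q)\rho(Q)\chi_Q\,dx\le C\int_{Q_0}|b^{Q_0}|^2dx$$
together with the one obtained by exchanging $a$ and $b$. In form it is related to the
entropy conditions for pairs of weights of S. Treil and A. Volberg \cite{TV}. Unlike
(\ref{hlo}), it does not involve the product $a^Qb^Q$.

\subsection{A converse to sparse domination}
Sparse bounds for commutators in terms of the local oscillations of the symbol originate
in the work of A. Lerner, S. Ombrosi and I. Rivera-R\'{\i}os \cite{LOR}. For two symbols
such a bound has four terms \cite{HLO}. Two of them contain $a^Qb^Q$. The other two are
$$\Lambda^{a,b}_{\cS}(f,g)=\sum_{Q\in\cS}\av{|b^Qf|}_Q\av{|a^Qg|}_Q|Q|$$
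and $\Lambda^{b,a}_{\cS}$. Let $\|\Lambda^{a,b}_{\cS}\|$ be the norm of this form on
$L^p\times L^{p'}$, and let
$$\cM_p(a,b)=\sup_{\cS}\max\big(\|\Lambda^{a,b}_{\cS}\|,\|\Lambda^{b,a}_{\cS}\|\big),$$
where $\cS$ runs over the finite $\frac12$-sparse subfamilies of all dyadic lattices.
Theorem \ref{main} rests on the following result.

\begin{theorem}\label{converse}
We have $\cN_p(a,b)\approx\cM_p(a,b)$, with constants depending only on $n$ and $p$.
\end{theorem}

The difficulty is in the lower bound for $\cN_p$. A sparse operator with smooth cutoffs
belongs to $\cZ$, but the kernel of its commutator is not positive. The signs of $a^Q$
and $b^Q$ at a point change with $Q$, and the terms $a^Q(x)b^Q(y)$ and $b^Q(x)a^Q(y)$
may cancel. We remove the dependence on $Q$ by passing to two fixed measures on a sparse
family of cubes. We then use random signs to localize the unwanted term to level sets,
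where an unweighted estimate controls it.

\subsection{Applications}
Our first application says that only the size of the $L^1$ mean oscillations of each
symbol matters.

\begin{cor}\label{compare}
Suppose that $\tilde a,\tilde b$ satisfy (\ref{standing}), and that
$\Omega(\tilde a;Q)\le\Omega(a;Q)$ and $\Omega(\tilde b;Q)\le\Omega(b;Q)$ for all cubes.
Then $\cN_p(\tilde a,\tilde b)\le c_{n,p}\,\cN_p(a,b)$. In particular,
$$\cN_p(\Phi_1\circ a,\Phi_2\circ b)\le
c_{n,p}\,{\rm Lip}(\Phi_1)\,{\rm Lip}(\Phi_2)\,\cN_p(a,b)$$
for all Lipschitz maps $\Phi_1,\Phi_2:{\mathbb C}\to{\mathbb C}$.
\end{cor}

The second one improves the sufficient condition of \cite{HLO} in the case of logarithmic
bumps. The condition on the product is dropped, and only one factor is bumped at a time,
as in the two-weight theorem of D. Cruz-Uribe, A. Reznikov and A. Volberg \cite{CRV}.
We write $\|\cdot\|_{\Psi,Q}$ for the Luxemburg norm with respect to $dx/|Q|$ on $Q$.

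\begin{cor}\label{bump}
Let $\Psi(t)=t^2\log^\gamma({\rm e}+t)$, where $\gamma>1$. Then
$$\cN_2(a,b)\le c_{n,\gamma}\sup_Q\big(\|a^Q\|_{\Psi,Q}\,\Omega_2(b;Q)
+\Omega_2(a;Q)\,\|b^Q\|_{\Psi,Q}\big).$$
\end{cor}

Theorem \ref{main} concerns the whole class of operators, and we do not characterize
boundedness for one prescribed $T$. For $n\ge2$ these are different problems by
\cite{Mix}. Our criterion shows that they differ for $n=1$ as well. Let $H$ be the
Hilbert transform.

\begin{theorem}\label{hilbert}
There are locally bounded functions $a,b\ge0$ on $\R$ and an operator $T\in\cZ$ such that
$H_{a,b}$ is bounded on $L^2(\R)$ and $T_{a,b}$ is not.
\end{theorem}

Section 2 contains the facts we need about sparse families and positive dyadic forms.
Theorem \ref{converse} is proved in Section 3, Theorem \ref{main} and the two corollaries
in Section 4, and Theorem \ref{hilbert} in Section 5.

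\section{Preliminaries}
Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on $n$
and $p$. From now on $q$ denotes either $p$ or $p'$. We abbreviate
$$m(x,y)=(a(x)-a(y))(b(x)-b(y)),\qquad \alpha_Q=\Omega(a;Q),\qquad\beta_Q=\Omega(b;Q).$$
For every cube $Q$,
\begin{equation}\label{expand}
m(x,y)=(a^Qb^Q)(x)+(a^Qb^Q)(y)-a^Q(x)b^Q(y)-b^Q(x)a^Q(y).
\end{equation}

\subsection{Sparse families}
Cubes are half-open, with sides parallel to the axes. The center and the sidelength of
$Q$ are $x_Q$ and $\ell_Q$. We use dyadic lattices in the sense of \cite{LN}. A subfamily
$\cS$ of a lattice is $\eta$-sparse if its cubes have pairwise disjoint subsets $E_Q$
with $|E_Q|\ge\eta|Q|$. We call it sparse if $\eta$ depends only on $n$.

The following three facts are proved in \cite{LN}. A family $\cS$ is $\eta$-sparse if and
only if $\sum_{P\in\cS,P\subset Q}|P|\le\eta^{-1}|Q|$ for all cubes $Q$ of the lattice.
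Such a family is a union of $c(\eta)$ families which are $\frac12$-sparse. The triples of
the cubes of a lattice form $3^n$ lattices. Consequently, if $\cS$ is sparse, then
$3\cS=\{3Q:Q\in\cS\}$ is a union of at most $c_n$ families which are $\frac12$-sparse,
each in its own lattice. We shall use this splitting without further comment.

For a sequence $\varphi$ indexed by a sparse family, put
$\|\varphi\|_{\ell^q}^q=\sum_R|\varphi_R|^q|R|$. Then
\begin{equation}\label{emb}
\big\|(\essinf_R|f|)_R\big\|_{\ell^q}+\big\|(\av{|f|}_{3R})_R\big\|_{\ell^q}
\lesssim\|f\|_{L^q},\qquad
\Big\|\sum_R\varphi_R\chi_R\Big\|_{L^q}\lesssim\|\varphi\|_{\ell^q}.
\end{equation}
Indeed, the first term is estimated by using the sets $E_R$. The second is the first one
for the Hardy-Littlewood maximal function $Mf$, and the last inequality follows by
duality. In particular,
\begin{equation}\label{plain}
\sum_{Q\in\cS}\av{|f|}_{3Q}\av{|g|}_{3Q}|Q|\lesssim\|f\|_{L^q}\|g\|_{L^{q'}}.
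\end{equation}
Of course, (\ref{emb}) and (\ref{plain}) also hold with the exponent $2$.

We need the following known sparse bound.

\begin{theorem}\label{domination}
Let $T$ be a Calder\'on-Zygmund operator, and let $f$ be bounded with compact support.
There are at most $c_n$ sparse families $\cS_j$ such that for a.e. $x$,
$$|T_{a,b}f(x)|\le C\sum_j\sum_{Q\in\cS_j}\av{|m(x,\cdot)f|}_Q\,\chi_Q(x).$$
The constant $C$ depends only on $n$, on $\|T\|_{L^2\to L^2}$ and on the kernel constants.
\end{theorem}

This is a special case of the convex body domination of F. Nazarov, S. Petermichl,
S. Treil and A. Volberg \cite{NPTV}. For a real operator $T$ and a compactly supported
$\vec f\in L^1(\R^n;\R^d)$, their theorem gives
$T\vec f(x)=C\sum_j\sum_{Q\in\cS_j}\av{k_Q(x,\cdot)\vec f\,}_Q\chi_Q(x)$
with scalar functions $|k_Q|\le1$. One applies it to the real and imaginary parts of $T$
and to $\vec f=(f,af,bf,abf)$, with values in ${\mathbb C}^4=\R^8$, and pairs the result
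with $(ab,-b,-a,1)(x)$.

\subsection{Augmentation and mean oscillations}
The next lemma is a version of the augmentation procedure from \cite{LN}.

\begin{lemma}\label{augment}
Let $\cS$ be a finite $\eta$-sparse family. Suppose that each cube $Q$ of its lattice is
assigned a disjoint family $\cB(Q)\subset\cD(Q)$ of total measure at most $|Q|/2$. Call
the maximal cubes of $\cB(Q)\cup\{S\in\cS:S\subsetneq Q\}$ the successors of $Q$. Let
$\cR$ consist of the maximal cubes of $\cS$, their successors, the successors of these,
and so on. Then $\cS\subset\cR$, and $\cR$ is $\frac{\eta}{2(1+\eta)}$-sparse.
\end{lemma}

\begin{proof}
If $S\in\cS$ and $S\subsetneq Q\in\cR$, then $S$ lies in a successor of $Q$. Hence $S$ is
reached in finitely many steps. Now fix $Q\in\cR$. Every $R\in\cR$ contained in $Q$ is
obtained from $Q$, or from a cube of $\cS$ contained in $Q$, by $j\ge0$ steps of the form
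$P\mapsto P'\in\cB(P)$. The cubes obtained from a given $P$ in $j$ such steps have total
measure at most $2^{-j}|P|$. Therefore
$\sum_{R\in\cR,R\subset Q}|R|\le2(1+\eta^{-1})|Q|$. For any other cube of the lattice, sum
this over the maximal cubes of $\cR$ that it contains.
\end{proof}

Estimate (\ref{osc}) below is \cite[Lemma 5.1]{LOR}, applied to two functions at once.
The same recursion gives a product rule.

\begin{lemma}\label{oscill}
Every finite sparse family $\cS$ is contained in a sparse family $\cR$ such that for all
$Q\in\cR$, a.e. on $Q$,
\begin{equation}\label{osc}
|a^Q|\lesssim\sum_{R\in\cR,R\subset Q}\alpha_R\chi_R,\qquad
|b^Q|\lesssim\sum_{R\in\cR,R\subset Q}\beta_R\chi_R,
\end{equation}
and
\begin{equation}\label{prod}
|a^Qb^Q|\lesssim\sum_{R\in\cR,R\subset Q}
\big(\alpha_R|b^R|+\beta_R|a^R|+\alpha_R\beta_R\big)\chi_R.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{augment}, taking for $\cB(Q)$ the maximal $P\in\cD(Q)$ with
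$\av{|a^Q|}_P>4\alpha_Q$ or $\av{|b^Q|}_P>4\beta_Q$. Outside the successors of $Q$ we have
$|a^Q|\le4\alpha_Q$ and $|b^Q|\le4\beta_Q$ a.e. on $Q$. If $P$ is a successor of $Q$, then
its dyadic parent satisfies neither stopping inequality. Hence $a^P=a^Q-s$ and
$b^P=b^Q-t$ with constants $|s|\le2^{n+2}\alpha_Q$ and $|t|\le2^{n+2}\beta_Q$. It follows
that, a.e. on $Q$,
\begin{align*}
|a^Q|&\le c_n\alpha_Q+\sum_P|a^P|\chi_P,\\
|a^Qb^Q|&\le c_n\big(\alpha_Q|b^Q|+\beta_Q|a^Q|+\alpha_Q\beta_Q\big)+\sum_P|a^Pb^P|\chi_P,
\end{align*}
where $P$ runs over the successors of $Q$. The first inequality also holds for $b$. Almost
every point belongs to finitely many cubes of $\cR$, so iteration gives the lemma.
\end{proof}

There is an estimate in the opposite direction. Since $\alpha_R\le2\av{|a-c|}_R$ for every
constant $c$, for any sparse family $\cR$, any cube $P$ and any $\psi_R\ge0$ we have
\begin{equation}\label{reverse}
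\sum_{R\in\cR,R\subset P}\alpha_R\psi_R|R|\le2\int_P|a^P|\sum_{R\in\cR}\psi_R\chi_R\,dx.
\end{equation}
By (\ref{emb}) and duality, this implies
\begin{equation}\label{reverseq}
\sum_{R\in\cR,R\subset P}\alpha_R^q|R|\lesssim\Omega_q(a;P)^q|P|.
\end{equation}
Both statements hold for $b$ as well.

\subsection{Two measures on a family of cubes}
Let $\cS\subset\cR$ be subfamilies of a lattice, with $\cS$ finite, and let $w,\sigma$ be
finite measures on the countable set $\cR$. Put $\widehat Q=\{R\in\cR:R\subset Q\}$ and
$$\ft_p(w,\sigma)=\sup_{Q_0\in\cS}\sigma(\widehat Q_0)^{-1/p}
\Big\|\sum_{Q\in\cS,Q\subset Q_0}\frac{\sigma(\widehat Q)}{|Q|}\chi_{\widehat Q}\Big\|_{L^p(w)}.$$
Here and below $0/0=0$. We use three known results.

By a theorem of M. Lacey, E. Sawyer and I. Uriarte-Tuero \cite{LSU1} (see also
\cite{H1}), the best constant in
\begin{equation}\label{lsu}
\sum_{Q\in\cS}\frac1{|Q|}\int_{\widehat Q}|u|\,d\sigma\int_{\widehat Q}|v|\,dw
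\le C\|u\|_{L^p(\sigma)}\|v\|_{L^{p'}(w)}
\end{equation}
is comparable to $\ft_p(w,\sigma)+\ft_{p'}(\sigma,w)$. By an inequality of C. Cascante,
J. Ortega and I. Verbitsky \cite{COV}, for $\lambda_Q\ge0$,
\begin{equation}\label{cov}
\Big\|\sum_{Q\in\cS}\lambda_Q\chi_{\widehat Q}\Big\|_{L^p(w)}^p\approx
\sum_{Q\in\cS}\lambda_Qw(\widehat Q)
\Big(\frac1{w(\widehat Q)}\sum_{P\in\cS,P\subset Q}\lambda_Pw(\widehat P)\Big)^{p-1}.
\end{equation}
Finally, by the Carleson embedding theorem, if
$\sum_{Q\in\cS,Q\subset Q_0}\lambda_Q\le C\sigma(\widehat Q_0)$ for all $Q_0\in\cS$, then
\begin{equation}\label{carleson}
\sum_{Q\in\cS}\lambda_Q\Big(\frac1{\sigma(\widehat Q)}\int_{\widehat Q}|u|\,d\sigma\Big)^p
\lesssim C\|u\|_{L^p(\sigma)}^p.
\end{equation}
These results are usually stated for measures and dyadic cubes in a Euclidean space. To
pass to that setting, place the mass of $R$ at $(x_R,\frac34\ell_R)\in\R^{n+1}$. Then
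$\widehat Q$ corresponds to the cube $Q\times[0,\ell_Q)$.

\begin{lemma}\label{lift}
Let $\cS\subset\cR$ be as in Lemma \ref{oscill}, and define
\begin{equation}\label{measures}
w(\{R\})=\alpha_R^p|R|,\qquad\sigma(\{R\})=\beta_R^{p'}|R|.
\end{equation}
Then $w(\widehat Q)\approx A(Q)|Q|$ and $\sigma(\widehat Q)\approx B(Q)|Q|$ for $Q\in\cS$,
and
$$\|\Lambda^{a,b}_{\cS}\|\approx\ft_p(w,\sigma)+\ft_{p'}(\sigma,w).$$
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{osc}), (\ref{emb}) and (\ref{reverseq}). For the
second, consider the form
\begin{equation}\label{lifted}
\sum_{Q\in\cS}\frac1{|Q|}\Big(\sum_{R\in\widehat Q}\beta_R\varphi_R|R|\Big)
\Big(\sum_{R\in\widehat Q}\alpha_R\psi_R|R|\Big)\qquad(\varphi,\psi\ge0).
\end{equation}
By (\ref{osc}), it controls $\Lambda^{a,b}_{\cS}(f,g)$ when $\varphi_R=\av{|f|}_R$ and
$\psi_R=\av{|g|}_R$. By (\ref{reverse}), it is at most
$4\Lambda^{a,b}_{\cS}(\sum\varphi_R\chi_R,\sum\psi_R\chi_R)$. So (\ref{emb}) shows that its
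norm on $\ell^p\times\ell^{p'}$ is comparable to $\|\Lambda^{a,b}_{\cS}\|$. The
substitution $\varphi_R=u(R)\beta_R^{p'-1}$, $\psi_R=v(R)\alpha_R^{p-1}$ identifies this
norm with the best constant in (\ref{lsu}).
\end{proof}

\section{Proof of Theorem \ref{converse}}
Write $\cN=\cN_p(a,b)$ and $\cM=\cM_p(a,b)$. We need a third constant. Let $\cP$ be the
least number such that
\begin{equation}\label{defP}
\Big(\sum_{Q\in\cS}\big(\alpha_Q\av{|b^Qf|}_Q\big)^q|Q|\Big)^{1/q}\le\cP\|f\|_{L^q}
\end{equation}
for both $q=p$ and $q=p'$ and all finite $\frac12$-sparse families, and such that the same
holds with $a$ and $b$ exchanged. Define $\cM_N$ and $\cP_N$ in the same way as $\cM$ and
$\cP$, using only families of at most $N$ cubes.

None of these constants changes if we exchange $a$ and $b$, or if we replace $p$ by $p'$.
For $\cN$ the latter holds because the transpose of $T_{a,b}$ is $(T^t)_{a,b}$. For $\cM$
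it holds because $\Lambda^{a,b}_{\cS}(f,g)=\Lambda^{b,a}_{\cS}(g,f)$.

\subsection{The upper bound}
We first dispose of the terms that contain $a^Qb^Q$.

\begin{lemma}\label{prodterm}
For every sparse family $\cS$,
$$\sum_{Q\in\cS}\av{|f|}_Q\av{|a^Qb^Qg|}_Q|Q|\lesssim\cP\|f\|_{L^q}\|g\|_{L^{q'}}.$$
\end{lemma}

\begin{proof}
We may assume that $\cS$ is finite. Take $\cR$ from Lemma \ref{oscill}, and put
$\varphi_R=\sum_{Q\in\cS,Q\supset R}\av{|f|}_Q$. On $R$ this number is at most
$\sum_{Q\in\cS}\av{|f|}_Q\chi_Q$, so $\|\varphi\|_{\ell^q}\lesssim\|f\|_{L^q}$ by
(\ref{emb}). By (\ref{prod}), the sum in the lemma is at most a constant times
$$\sum_{R\in\cR}\varphi_R\big(\alpha_R\av{|b^Rg|}_R+\beta_R\av{|a^Rg|}_R
+\alpha_R\beta_R\av{|g|}_R\big)|R|.$$
Taking $\cS=\{R\}$ and $f=\chi_R$ in (\ref{defP}) shows that $\alpha_R\beta_R\le\cP$. Now
apply H\"older's inequality, (\ref{defP}) and (\ref{emb}).
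\end{proof}

For $\psi_Q\ge0$ we have
$$\sum_{Q\in\cS}\psi_Q\alpha_Q\av{|b^Qf|}_Q|Q|\le
\Lambda^{a,b}_{\cS}\Big(f,\sum_{Q\in\cS}\psi_Q\chi_Q\Big),$$
and hence $\cP\lesssim\cM$. Theorem \ref{domination}, (\ref{expand}) and
Lemma \ref{prodterm} now give
\begin{equation}\label{upper}
\|T_{a,b}\|_{L^p\to L^p}\lesssim C\cM
\end{equation}
for every Calder\'on-Zygmund operator, where $C$ is the constant of
Theorem \ref{domination}. In particular, $\cN\lesssim\cM$. In the rest of this section we
assume that $\cN<\infty$ and prove that $\cM\lesssim\cN$.

\subsection{Test operators and test functions}
For each cube choose a smooth function $\phi_Q$ with $\chi_Q\le\phi_Q\le\chi_{3Q}$ and
$|\nabla\phi_Q|\lesssim1/\ell_Q$. Let $\cS$ be a finite sparse family, let $r_Q=\pm1$, and
let $T$ have the kernel
$$K(x,y)=\sum_{Q\in\cS}\frac{r_Q}{|Q|}\phi_Q(x)\phi_Q(y).$$
Only cubes with $\ell_Q\gtrsim|x-y|$ contribute at $(x,y)$, and there are at most $3^n$ of
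each size. Together with (\ref{plain}) in $L^2$, this gives $\|T\|_{\cZ}\lesssim1$. Put
$$\fm_Q(f,g)=\frac1{|Q|}\iint m(x,y)\phi_Q(x)g(x)\phi_Q(y)f(y)\,dy\,dx.$$
By (\ref{standing}), this form is continuous on $L^q\times L^{q'}$. Thus
$|\sum_Qr_Q\fm_Q(f,g)|\lesssim\cN\|f\|_{L^q}\|g\|_{L^{q'}}$ for all $f\in L^q$ and
$g\in L^{q'}$.

Suppose that each $Q\in\cS$ carries a label $k(Q)$, and that a function $g_k$ is given for
each label. Take independent random signs $r_k$, and apply the last inequality with
$r_Q=r_{k(Q)}$ and $g=\sum_kr_kg_k$. Averaging over the signs, we obtain
\begin{equation}\label{test}
\Big|\sum_{Q\in\cS}\fm_Q(f,g_{k(Q)})\Big|\lesssim
\cN\|f\|_{L^q}\Big\|\sum_k|g_k|\Big\|_{L^{q'}}.
\end{equation}

The case of one cube gives an $L^p$ version of the necessary condition from \cite{HLO}.

\begin{lemma}\label{onecube}
For every cube $Q$,
$$\Omega_p(a;Q)\Omega_{p'}(b;Q)+\Omega_{p'}(a;Q)\Omega_p(b;Q)+\av{|a^Qb^Q|}_Q\lesssim\cN.$$
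Consequently, $\alpha_Q\beta_Q\lesssim\cN$, and $\cM_N$ and $\cP_N$ are finite.
\end{lemma}

\begin{proof}
By symmetry we may assume that $p\ge2$ and estimate only the first and third terms. We may
also assume that $\av a_Q=\av b_Q=0$. In this proof, averages and norms are taken with
respect to $dx/|Q|$ on $Q$. Applying (\ref{test}) with $\cS=\{Q\}$ and $f=\chi_Q$ gives
$\|ab+\av{ab}\|_p\lesssim\cN$. Hence $|\av{ab}|\lesssim\cN$ and $\|ab\|_p\lesssim\cN$.

Next let $f$ and $g$ be the functions $\bar b|b|^{p'-2}$ and $\bar a|a|^{p-2}$ with their
averages subtracted, extended by zero outside $Q$. By (\ref{expand}),
$$-\fm_Q(f,g)/|Q|=\|a\|_p^p\|b\|_{p'}^{p'}+\av{bg}\av{af}.$$
By H\"older's inequality,
$$|\av{bg}|\le\|ab\|_{p/2}\|a\|_p^{p-2}\lesssim\cN\|a\|_p^{p-2},\qquad
|\av{af}|\le\|a\|_{p'}\|b\|_{p'}^{p'-1}\le\|a\|_p\|b\|_{p'}^{p'-1}.$$
So (\ref{test}) yields
$\|a\|_p^p\|b\|_{p'}^{p'}\lesssim\cN\|a\|_p^{p-1}\|b\|_{p'}^{p'-1}$, as required. Finally,
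H\"older's inequality in each term shows that $\cM_N+\cP_N\lesssim N\cN$.
\end{proof}

For several cubes we build the test functions from atoms. Choose a unimodular function
$s$ on $R$ with $sa^R=|a^R|$, and set $h_R^a=(s-\av s_R)\chi_R$. Then
\begin{equation}\label{atoms}
|h_R^a|\le2\chi_R,\quad\int h_R^a=0,\quad\int ah_R^a=\alpha_R|R|,\quad
\Big|\int bh_R^a\Big|\le\beta_R|R|.
\end{equation}
Define $h_R^b$ in the same way, with $a$ and $b$ exchanged.

For cubes of one lattice, write $R\prec Q$ if $\ell_R\le\ell_Q$ and $R\subset3Q$. Let
$\cR$ be sparse and let $f=\sum_{R\in\cR}\varphi_Rh_R$, where $0\le\varphi\in\ell^q$ and
each $h_R$ is $h_R^a$ or $h_R^b$. For $c\in\{a,b\}$ and $Q$ in the lattice of $\cR$, put
$$I_Q^c(f)=\frac1{|Q|}\int c^{3Q}\phi_Qf,\qquad
D_Q^c(f)=\frac1{|Q|}\sum_{R\in\cR,R\prec Q}\phi_Q(x_R)\varphi_R\int ch_R.$$
The second quantity refers to the given representation of $f$. By (\ref{expand}),
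\begin{equation}\label{four}
\begin{split}
\fm_Q(f,g)={}&\frac1{|Q|}\Big(\int a^{3Q}b^{3Q}\phi_Qg\int\phi_Qf
+\int\phi_Qg\int a^{3Q}b^{3Q}\phi_Qf\Big)\\
&-|Q|\big(I_Q^a(g)I_Q^b(f)+I_Q^b(g)I_Q^a(f)\big).
\end{split}
\end{equation}

\begin{lemma}\label{discrete}
Let $F\ge\sum_R\varphi_R\chi_R$ and $0<\e<1$. Then
\begin{align*}
|I_Q^c(f)|+|D_Q^c(f)|&\lesssim\av{|c^{3Q}|F}_{3Q},\\
|I_Q^c(f)-D_Q^c(f)|&\lesssim\e\av{|c^{3Q}|F}_{3Q}+\e^{-n}\Omega(c;3Q)\av F_{3Q}.
\end{align*}
\end{lemma}

\begin{proof}
Since $\int ch_R=\int c^{3Q}h_R$, the first inequality is immediate. A cube $R$ with
$\ell_R\le\e\ell_Q$ is either disjoint from $3Q$ or satisfies $R\prec Q$, and
$|\phi_Q-\phi_Q(x_R)|\lesssim\e$ on $R$. These cubes therefore contribute at most a
constant times $\e\av{|c^{3Q}|F}_{3Q}$ to the difference.

Let $F'=\sum_{\ell_R>\e\ell_Q}\varphi_R\chi_R$. The cube $3Q$ can be partitioned into cubes
of sidelength larger than $\e\ell_Q$ on each of which $F'$ is constant. Hence
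$F'\le3^n\e^{-n}\av F_{3Q}$ on $3Q$. The remaining cubes contribute at most a constant
times $\av{|c^{3Q}|F'}_{3Q}$ to each of $I_Q^c(f)$ and $D_Q^c(f)$, and the lemma follows.
\end{proof}

We use the following setting in the next two subsections. Fix a $\frac12$-sparse family
$\cS$ of at most $N$ cubes, the family $\cR$ from Lemma \ref{oscill}, and the measures
(\ref{measures}). Fix also $Q_0\in\cS$, and delete from $\cS$ and $\cR$ the cubes not
contained in $Q_0$. Below, $Q$ runs over $\cS$ and $R$ runs over $\cR$. Put
$$\sigma_Q=\frac{\sigma(\widehat Q)}{|Q|},\qquad f=\sum_R\beta_R^{p'-1}h_R^b,\qquad
F=\sum_R\beta_R^{p'-1}\chi_R.$$
Then $|f|\le2F$ and $\|F\|_{L^p}\lesssim\sigma(\widehat Q_0)^{1/p}$. By (\ref{atoms}),
\begin{equation}\label{Df}
D_Q^b(f)\ge\sigma_Q,\qquad
|D_Q^a(f)|\le\frac1{|Q|}\sum_{R\prec Q}\alpha_R\beta_R^{p'-1}|R|.
\end{equation}

\subsection{The estimate of $\cP$}
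\begin{lemma}\label{Pbound}
We have $\cP\lesssim\cN$.
\end{lemma}

\begin{proof}
Let us first show that
\begin{equation}\label{crossone}
\beta_Q|D_Q^a(f)|\lesssim\cN\av F_{3Q}.
\end{equation}
We use (\ref{Df}). If $\beta_R\ge\beta_Q$, then $\beta_Q\alpha_R\lesssim\cN$ by
Lemma \ref{onecube}, which settles the sum over such $R$. By H\"older's inequality,
sparseness and (\ref{reverseq}), the other cubes contribute at most
$$\frac{\beta_Q^{p'}}{|Q|}\sum_{R\prec Q}\alpha_R|R|\lesssim\beta_Q^{p'}\Omega_p(a;3Q)
\lesssim\beta_Q^{p'-1}\Omega_{p'}(b;3Q)\Omega_p(a;3Q)\lesssim\cN\beta_Q^{p'-1}.$$
Since $Q\in\cR$, we have $F\ge\beta_Q^{p'-1}$ on $Q$. This proves (\ref{crossone}).

Now take $g=h_Q^a$ in (\ref{four}). Then $\phi_Qg=g$ has integral zero,
$I_Q^a(g)=\alpha_Q$ and $|I_Q^b(g)|\le\beta_Q$. By Lemma \ref{onecube}, the first line of
(\ref{four}) is $O(\cN\av F_{3Q}|Q|)$. Replace $I_Q^a(f)$ and $I_Q^b(f)$ by $D_Q^a(f)$ and
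$D_Q^b(f)$, and note that $\Omega(c;Q)\lesssim\Omega(c;3Q)$. From Lemma \ref{discrete},
(\ref{Df}) and (\ref{crossone}) we get
$$\alpha_Q\sigma_Q\le-{\rm Re}\,\fm_Q(f,h_Q^a)/|Q|+c_{n,p}\,e_Q,$$
where
$$e_Q=\e^{-n}\cN\av F_{3Q}+\e\,\alpha_{3Q}\av{|b^{3Q}|F}_{3Q}
+\e\,\beta_{3Q}\av{|a^{3Q}|F}_{3Q}.$$By (\ref{emb}) and the definition of $\cP_N$, applied to $3\cS$,
$$\|e\|_{\ell^p}\lesssim\kappa\|F\|_{L^p},\qquad\text{where}\quad
\kappa=\e^{-n}\cN+\e\cP_N.$$
Multiply the inequality for $\alpha_Q\sigma_Q$ by $\psi_Q|Q|$, where $\psi_Q\ge0$, and sum
over $Q$. Apply (\ref{test}) with $k(Q)=Q$ and $g_Q=\psi_Qh_Q^a$. Taking the supremum over
$\|\psi\|_{\ell^{p'}}\le1$, we obtain
$$\sum_{Q\subset Q_0}(\alpha_Q\sigma_Q)^p|Q|\lesssim\kappa^p\sigma(\widehat Q_0).$$

This holds for every $Q_0$ in the original family $\cS$. Hence (\ref{carleson}) applies to
the original families, and it gives
$$\sum_{Q\in\cS}\Big(\frac{\alpha_Q}{|Q|}\sum_{R\in\widehat Q}\beta_R\varphi_R|R|\Big)^p|Q|
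\lesssim\kappa^p\|\varphi\|_{\ell^p}^p\qquad(\varphi\ge0).$$
Take $\varphi_R=\av{|h|}_R$ with an arbitrary $h\in L^p$. By (\ref{osc}) and (\ref{emb}),
we obtain (\ref{defP}) for $q=p$ with a constant $\lesssim\kappa$. The other three cases
are symmetric. Thus $\cP_N\lesssim\e^{-n}\cN+\e\cP_N$. Since $\cP_N$ is finite, the last
term can be absorbed for small $\e=\e(n,p)$. It remains to let $N\to\infty$.
\end{proof}

\subsection{The estimate of $\cM$}
Define two functions on $\cR$ by
$$u(R)=\sum_{Q:\,R\subset Q}\sigma_Q,\qquad U(R)=\sum_{Q:\,R\prec Q}\sigma_Q.$$
By Lemma \ref{lift}, our task is to estimate $\|u\|_{L^p(w)}$. The larger function $U$ is
adapted to the supports of the cutoffs $\phi_Q$. Indeed, $R\prec Q\subset Q'$ implies
$R\prec Q'$, and so
\begin{equation}\label{Uu}
U(R)\ge u(Q)\qquad\text{whenever }R\prec Q.
\end{equation}

For $\psi\ge0$, two applications of (\ref{reverse}) give
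$$\sum_RU(R)\alpha_R\psi_R|R|=\sum_Q\sigma_Q\sum_{R\prec Q}\alpha_R\psi_R|R|
\lesssim\Lambda^{a,b}_{3\cS}\Big(F,\sum_R\psi_R\chi_R\Big).$$
By duality, it follows that
\begin{equation}\label{Unorm}
\|U\|_{L^p(w)}\lesssim\cM_N\,\sigma(\widehat Q_0)^{1/p}.
\end{equation}
Also, the elementary inequality
$(\sum_is_i)^p\le p\sum_is_i(\sum_{j\le i}s_j)^{p-1}$ for $s_i\ge0$, applied to the cubes
containing a given $R$ in decreasing order, yields
\begin{equation}\label{unorm}
\|u\|_{L^p(w)}^p\le p\sum_Qu(Q)^{p-1}\sigma_Qw(\widehat Q).
\end{equation}

Ignore the cubes with $u(Q)=0$, and label the others by the integer $k=k(Q)$ for which
$2^k<u(Q)\le2^{k+1}$. For each label that occurs, set
$$\cR_k=\{R:U(R)>2^k\},\qquad g_k=2^{k(p-1)}\sum_{R\in\cR_k}\alpha_R^{p-1}h_R^a.$$
From now on let
$$\psi_R=\sum_{k:\,R\in\cR_k}2^{k(p-1)}\alpha_R^{p-1},\qquad G=\sum_R\psi_R\chi_R.$$
Then $\sum_k|g_k|\le2G$ and $\psi_R\lesssim(\alpha_RU(R))^{p-1}$. Therefore
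\begin{equation}\label{Gnorm}
\|G\|_{L^{p'}}\lesssim\|\psi\|_{\ell^{p'}}\lesssim\|U\|_{L^p(w)}^{p-1}.
\end{equation}

Take $g=g_{k(Q)}$ in (\ref{four}) and sum over $Q$. The sum on the left is controlled by
(\ref{test}). The sum of the first lines on the right is controlled by
Lemma \ref{prodterm} for $3\cS$. In the second line replace each $I$ by $D$. By
Lemma \ref{discrete}, the total error in doing so is at most a constant times
$$\e\big(\Lambda^{a,b}_{3\cS}(F,G)+\Lambda^{b,a}_{3\cS}(F,G)\big)
+\e^{-n}\sum_Q\sum_{c,d}\Omega(c;3Q)
\big(\av{|d^{3Q}|F}_{3Q}\av G_{3Q}+\av{|d^{3Q}|G}_{3Q}\av F_{3Q}\big)|Q|,$$
where $(c,d)$ is $(a,b)$ or $(b,a)$. By (\ref{defP}) and (\ref{emb}), this is
$\lesssim(\e\cM_N+\e^{-n}\cP)\|F\|_{L^p}\|G\|_{L^{p'}}$. Using Lemma \ref{Pbound}, we
conclude that
\begin{equation}\label{sigmas}
|\Sigma_1+\Sigma_2|\lesssim(\e^{-n}\cN+\e\cM_N)\|F\|_{L^p}\|G\|_{L^{p'}},
\end{equation}
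where
$$\Sigma_1=\sum_QD_Q^a(g_{k(Q)})D_Q^b(f)|Q|,\qquad
\Sigma_2=\sum_QD_Q^b(g_{k(Q)})D_Q^a(f)|Q|.$$

By (\ref{Uu}), if $k(Q)=k$, then every $R\prec Q$ belongs to $\cR_k$. In particular,
$D_Q^a(g_k)\ge2^{k(p-1)}w(\widehat Q)/|Q|$. Hence (\ref{Df}) and (\ref{unorm}) show that
\begin{equation}\label{sigma1}
\|u\|_{L^p(w)}^p\lesssim\Sigma_1.
\end{equation}

It remains to check that $\Sigma_2$ cannot cancel $\Sigma_1$. Put
$$X_k=\sum_{R\in\cR_k}\alpha_R\beta_R^{p'-1}\chi_R,\qquad
Y_k=\sum_{R\in\cR_k}\beta_R\alpha_R^{p-1}\chi_R.$$
We use again that $R\prec Q$ implies $R\in\cR_{k(Q)}$. By (\ref{atoms}), (\ref{Df}) and
(\ref{plain}),
$$|\Sigma_2|\lesssim\sum_k2^{k(p-1)}\sum_{Q:\,k(Q)=k}\av{X_k}_{3Q}\av{Y_k}_{3Q}|Q|
\lesssim\sum_k2^{k(p-1)}\|X_k\|_{L^p}\|Y_k\|_{L^{p'}}.$$
The key point is the identity
$$\big(\alpha_R\beta_R^{p'-1}\big)^p=\big(\beta_R\alpha_R^{p-1}\big)^{p'}
=(\alpha_R\beta_R)\,\alpha_R^{p-1}\beta_R^{p'-1}.$$
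Together with (\ref{emb}) and Lemma \ref{onecube}, it gives
$$\|X_k\|_{L^p}\|Y_k\|_{L^{p'}}\lesssim\cN\sum_{R\in\cR_k}\alpha_R^{p-1}\beta_R^{p'-1}|R|.$$
Summing over $k$, we obtain
\begin{equation}\label{sigma2}
|\Sigma_2|\lesssim\cN\sum_R\psi_R\beta_R^{p'-1}|R|
\le\cN\|\psi\|_{\ell^{p'}}\,\sigma(\widehat Q_0)^{1/p}.
\end{equation}

Estimates (\ref{Unorm}) and (\ref{Gnorm})--(\ref{sigma2}) imply
$$\|u\|_{L^p(w)}^p\lesssim(\e^{-n}\cN+\e\cM_N)\,\cM_N^{p-1}\,\sigma(\widehat Q_0).$$
Since $Q_0\in\cS$ was arbitrary,
$\ft_p(w,\sigma)\lesssim(\e^{-n}\cN+\e\cM_N)^{1/p}\cM_N^{1/p'}$. By symmetry, analogous
bounds hold for $\ft_{p'}(\sigma,w)$ and for the two testing constants of
$\Lambda^{b,a}_{\cS}$. Lemma \ref{lift} now shows that
$$\cM_N\lesssim\max_{q=p,p'}(\e^{-n}\cN+\e\cM_N)^{1/q}\cM_N^{1/q'}.$$
As $\cM_N$ is finite, this means that $\cM_N\lesssim\e^{-n}\cN+\e\cM_N$. Choosing
$\e=\e(n,p)$ small and letting $N\to\infty$, we get $\cM\lesssim\cN$.
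Theorem \ref{converse} is proved. \qed

\section{Proof of Theorem \ref{main} and Corollaries \ref{compare} and \ref{bump}}
For a finite sparse family $\cS$, put
\begin{align*}
\rho_{\cS}(Q)&=\frac1{|Q|}\sum_{P\in\cS,P\subset Q}A(P)B(P)|P|,\\
W_{\cS}(Q_0)&=\sum_{Q\in\cS,Q\subset Q_0}B(Q)A(Q)^{2-p}\rho_{\cS}(Q)^{p-1}|Q|.
\end{align*}
By Lemma \ref{lift} and (\ref{cov}), the measures (\ref{measures}) satisfy
\begin{equation}\label{wolff}
\ft_p(w,\sigma)^p\approx\sup_{Q_0\in\cS}\frac{W_{\cS}(Q_0)}{B(Q_0)|Q_0|}.
\end{equation}
The same formula with $(a,b,p)$ replaced by $(b,a,p')$ describes $\ft_{p'}(\sigma,w)$.

\subsection{Proof of Theorem \ref{main}}
We claim that
\begin{equation}\label{claim}
\sup_{\cS}\|\Lambda^{a,b}_{\cS}\|\approx J_p(a,b)+J_{p'}(b,a),
\end{equation}
where $\cS$ runs over the finite $\frac12$-sparse families.

For such a family, the sets $E_Q$ show that $\rho_{\cS}\le2\rho$ on $\cS$, and then that
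$W_{\cS}(Q_0)\lesssim J_p(a,b)^pB(Q_0)|Q_0|$. By (\ref{wolff}) and Lemma \ref{lift}, the
left-hand side of (\ref{claim}) is controlled by the right-hand side.

For the converse it suffices, by symmetry, to estimate $J_p(a,b)$. Fix $Q_0$ and $j\ge1$.
Let $\cD_j$ consist of the cubes of $\cD(Q_0)$ with sidelength at least
$2^{-j}\ell_{Q_0}$. Define $\rho_j$ like $\rho$, using only cubes of $\cD_j$, and put
$$\lambda_Q=B(Q)A(Q)^{2-p}\rho_j(Q)^{p-1}\qquad(Q\in\cD_j).$$

We select cubes as in \cite{CF}. List the cubes of $\cD_j$ in order of decreasing
$\lambda_Q$, and keep a cube if at least half of it is not covered by the cubes kept
before. The resulting family $\cS$ is $\frac12$-sparse. Let $V_t$ be the union of its cubes
with $\lambda_Q>t$. Every $Q\in\cD_j$ with $\lambda_Q>t$ satisfies $|Q\cap V_t|>|Q|/2$, so
the union of all such cubes has measure at most $2|V_t|$. Integration in $t$ gives
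$$\int_{Q_0}\sup_{Q\in\cD_j}\lambda_Q\chi_Q\,dx\le2\sum_{Q\in\cS}\lambda_Q|Q|.$$

Next apply Lemma \ref{augment} to $\cS\cup\{Q_0\}$, taking for $\cB(Q)$ the maximal
$P\in\cD(Q)$ with $\av{|a^Q|^p}_P>4A(Q)$ or $\av{|b^Q|^{p'}}_P>4B(Q)$. Let $\cS'$ be the
intersection of the resulting sparse family with $\cD_j$. If $R\in\cD_j$ and $P$ is the
smallest cube of $\cS'$ containing $R$, then $R$ lies in no cube of $\cB(P)$. Hence
$A(R)B(R)\lesssim A(P)B(P)$. It follows that $\rho_j(Q)\lesssim\rho_{\cS'}(Q)$ for
$Q\in\cS'$. By (\ref{wolff}) and Lemma \ref{lift},
$$\sum_{Q\in\cS}\lambda_Q|Q|\lesssim W_{\cS'}(Q_0)
\lesssim\|\Lambda^{a,b}_{\cS'}\|^pB(Q_0)|Q_0|.$$
Split $\cS'$ into $\frac12$-sparse families and let $j\to\infty$. The monotone convergence
theorem completes the proof of (\ref{claim}).

Theorem \ref{converse} and (\ref{claim}), applied to $(a,b)$ and to $(b,a)$, show that
$\cN_p(a,b)$ is comparable to the sum in (iii). By (\ref{upper}), (iii) implies (i), and
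(i) trivially implies (ii). Finally, assume (ii). For bounded compactly supported $f,g$
with $\|f\|_{L^p}=\|g\|_{L^{p'}}=1$, the functionals $T\mapsto\int gT_{a,b}f$ are
continuous on $\cZ$, because $a,b,ab\in L^2_{\rm loc}$. By (ii), this family of functionals
is bounded at each $T$. The uniform boundedness principle gives $\cN_p(a,b)<\infty$, and
(iii) follows. \qed

\subsection{Proof of Corollary \ref{compare}}
Given $\cS$, take the family $\cR$ that Lemma \ref{oscill} provides for
$(\tilde a,\tilde b)$. As in Lemma \ref{lift}, $\|\Lambda^{\tilde a,\tilde b}_{\cS}\|$ is
controlled by the norm of the form (\ref{lifted}) built from the oscillations of
$\tilde a$ and $\tilde b$. This form can only increase if we replace them by the
oscillations of $a$ and $b$. Since (\ref{reverse}) holds for any sparse family, the norm of
the new form is $\lesssim\|\Lambda^{a,b}_{\cS}\|$. Thus
$\cM_p(\tilde a,\tilde b)\lesssim\cM_p(a,b)$, and Theorem \ref{converse} applies. For the
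last assertion, note that $\Omega(\Phi\circ a;Q)\le2\,{\rm Lip}(\Phi)\,\Omega(a;Q)$ and
that Lipschitz maps preserve (\ref{standing}). \qed

\subsection{Proof of Corollary \ref{bump}}
Here $p=2$, and constants may depend on $\gamma$. Assume that the supremum in the statement
equals $1$. Then $A(Q)B(Q)\le1$ for all cubes. Cubes with $A(Q)B(Q)=0$ do not contribute to
$\Lambda^{a,b}_{\cS}$. Split the rest of $\cS$ into the families
$$\cS_k=\{Q\in\cS:2^{-k-1}<A(Q)B(Q)\le2^{-k}\}\qquad(k\ge0).$$
Then $\rho_{\cS_k}\lesssim2^{-k}$. Fix $Q_0\in\cS_k$ and let $v=|b^{Q_0}|^2\chi_{Q_0}$. We
have $B(Q)\le\av v_Q$ for $Q\subset Q_0$, with equality for $Q=Q_0$. By sparseness, the
$L\log L$ bound for the maximal function and H\"older's inequality,
\begin{align*}
\frac{W_{\cS_k}(Q_0)}{|Q_0|}&\lesssim2^{-k}\av{Mv}_{Q_0}
\lesssim2^{-k}\av{v\log({\rm e}+v/\av v_{Q_0})}_{Q_0}\\
&\le2^{-k}B(Q_0)^{1-1/\gamma}\av{v\log^\gamma({\rm e}+v/\av v_{Q_0})}_{Q_0}^{1/\gamma}.
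\end{align*}
The last average is comparable to $\|b^{Q_0}\|_{\Psi,Q_0}^2$, which is at most
$1/A(Q_0)\le2^{k+1}B(Q_0)$. Hence
$W_{\cS_k}(Q_0)\lesssim2^{-k(1-1/\gamma)}B(Q_0)|Q_0|$. The same holds with $a$ and $b$
exchanged. By (\ref{wolff}) and Lemma \ref{lift},
$\|\Lambda^{a,b}_{\cS_k}\|\lesssim2^{-k(1-1/\gamma)/2}$, and likewise for
$\Lambda^{b,a}_{\cS_k}$. Sum over $k$ and apply Theorem \ref{converse}. \qed

\section{Proof of Theorem \ref{hilbert}}
If $ab=0$, then $H_{a,b}=-aHb-bHa$, and the two terms have the same norm on $L^2$. We shall
make $aHb$ bounded while $J_2(a,b)=\infty$. The idea of placing masses at the zeros of the
Hilbert transform of a Cantor measure is due to Lacey, Sawyer and Uriarte-Tuero
\cite{LSU2}. The orthogonality relation used below is classical (see \cite{BMS}).

Let $r<1/4$ be a small negative power of $2$. Put ${\mathcal I}_0=\{[0,1)\}$, and let
${\mathcal I}_{k+1}$ consist of the two subintervals of length $r|I|$ at the ends of each
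$I\in{\mathcal I}_k$. All these intervals are dyadic. Fix $N\ge1$, and let $\mu$ have mass
$2^{-N}$ at the left endpoint of each interval of ${\mathcal I}_N$. Set
$$h(z)=\int\frac{d\mu(x)}{z-x}.$$

Let $I\in{\mathcal I}_k$ with $k<N$, and let $z$ be the point of $I$ at relative position
$t\in[\frac14,\frac34]$. Outside $I$, the measure $\mu$ is carried by one interval from each
${\mathcal I}_j$, $1\le j\le k$. This interval has mass $2^{-j}$, and its distance to $I$
is at least $r^{j-1}/2$. Summing geometric series, we get
$$h(z)=\frac{\mu(I)}{|I|}\Big(\frac1{2t}-\frac1{2(1-t)}+O(r)\Big),\qquad
\int\frac{d\mu(x)}{(z-x)^2}\lesssim\frac{\mu(I)}{|I|^2},$$
with absolute constants. Fix $r$ so small that $h$ is positive at $t=\frac14$ and negative
at $t=\frac34$. Then $h$ has a zero $z_I$ in the middle half of $I$. These middle halves are
pairwise disjoint.

The functions $e_I(x)=1/(z_I-x)$ are orthogonal in $L^2(\mu)$, since
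$$\int e_Ie_{I'}\,d\mu=\frac{h(z_I)-h(z_{I'})}{z_{I'}-z_I}=0\qquad(I\ne I').$$
Put $w_I=\|e_I\|_{L^2(\mu)}^{-2}$, so that $w_I\gtrsim|I|^2/\mu(I)$. By Bessel's inequality,
the matrix
\begin{equation}\label{matrix}
\Big(\frac{\sqrt{w_I\,2^{-N}}}{z_I-x}\Big)_{I,\;x\in{\rm supp}\,\mu}
\end{equation}
has norm at most $1$. For small $\delta>0$, define
$$a_N=\sum_I\sqrt{w_I/\delta}\,\chi_{[z_I,z_I+\delta)},\qquad
b_N=\sum_{x\in{\rm supp}\,\mu}\sqrt{2^{-N}/\delta}\,\chi_{[x,x+\delta)}.$$
These functions have disjoint supports in $[0,1)$. Up to an error whose Hilbert-Schmidt
norm tends to zero with $\delta$, the operator $\pi a_NHb_N$ is the matrix (\ref{matrix})
written in the normalized indicators of the short intervals. Also, the $L^1$ norms of $a_N$
and $b_N$ tend to zero with $\delta$. We can therefore fix $\delta$ so that
$\|a_NHb_N\|_{L^2\to L^2}\le1$ and so that the variances of $a_N$ and $b_N$ satisfy
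$$A(I)\ge\frac{w_I}{2|I|},\qquad B(I)\ge\frac{\mu(I)}{2|I|}\qquad(I\in{\mathcal I}_k,\ k<N).$$
Then $\rho(I)\ge A(I)B(I)\gtrsim1$, while $B([0,1))\le1$. Integrating over the middle halves
of the intervals $I$, we obtain
\begin{equation}\label{large}
\frac1{B([0,1))}\int_0^1\sup_IB(I)\rho(I)\chi_I\,dx
\gtrsim\sum_{k<N}\sum_{I\in{\mathcal I}_k}\mu(I)=N.
\end{equation}

Finally, let $a=\sum_Na_N(\cdot-t_N)$ and $b=\sum_Nb_N(\cdot-t_N)$, where $t_N\to\infty$.
These functions are locally bounded, and $ab=0$ if $t_{N+1}\ge t_N+2$. The diagonal blocks
of $aHb$ have norms at most $1$. The block with indices $N\ne N'$ has norm at most
$\|a_N\|_{L^2}\|b_{N'}\|_{L^2}/(|t_N-t_{N'}|-1)$, and these numbers are summable if $t_N$
increases fast enough. Hence $H_{a,b}$ is bounded on $L^2$. On the other hand,
(\ref{large}), applied on $[t_N,t_N+1)$, shows that $J_2(a,b)=\infty$. By
Theorem \ref{main}, there is $T\in\cZ$ for which $T_{a,b}$ is unbounded on $L^2$. \qed

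\end{document}
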